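\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sph}{\mathbf{S}^{3}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Spin Borromean Surgeries by Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2001, Massuyeau refined a theorem of Matveev by showing that closed spin
$3$-manifolds are classified, up to spin Borromean surgeries, by their first
homology group, their linking form and their Rochlin invariant modulo $8$.

We give a short proof. An isomorphism of linking forms is turned into an
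explicit unimodular block matrix. Completing the square in this matrix
replaces the stable classification of lattices, the classification of finite
quadratic forms and the use of Gauss sums.
\end{abstract}

\maketitle

\section*{Introduction}

Borromean surgery is a way of reglueing a genus $3$ handlebody inside a
$3$-manifold. It is due to Matveev \cite{Mat}, and it underlies the
Goussarov--Habiro theory of finite type invariants (\cite{Hab}, \cite{GGP}).
Matveev proved that two closed oriented $3$-manifolds are related by such
surgeries exactly when some isomorphism between their first homology groups
respects the linking forms
\[
\lambda_M: TH_1(M)\times TH_1(M)\longrightarrow \Q/\Z .
\]
Here $TH_1(M)$ is the torsion subgroup of $H_1(M)=H_1(M;\Z)$.

A spin structure $\sigma$ on $M$ can be carried through a Borromean surgery. It
also provides two further invariants. One is a quadratic form
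$\phi_{M,\sigma}:TH_1(M)\to\Q/\Z$ refining $\lambda_M$. The other is the Rochlin
invariant $R_M(\sigma)\in\Z_{16}$, the signature of any compact spin
$4$-manifold with boundary $(M,\sigma)$. Our purpose is to give a short proof of
the following result \cite[Theorem 1]{Mas}.

\begin{theorem}[Massuyeau]
\label{th:main}
For connected closed spin $3$-manifolds $(M,\sigma)$ and $(M',\sigma')$, these
conditions are equivalent:
\begin{enumerate}
\item $(M,\sigma)$ and $(M',\sigma')$ are related by spin Borromean surgeries;
\item some isomorphism $f:H_1(M)\to H_1(M')$ satisfies
$\phi_{M',\sigma'}(fx)=\phi_{M,\sigma}(x)$ for all $x\in TH_1(M)$;
\item $R_M(\sigma)\equiv R_{M'}(\sigma')\pmod 8$, and some isomorphism
$f:H_1(M)\to H_1(M')$ satisfies $\lambda_{M'}(fx,fy)=\lambda_M(x,y)$ for all
$x,y\in TH_1(M)$.
\end{enumerate}
\end{theorem}

The original proof calls on three results of algebra:
\begin{itemize}
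\item[(a)] nondegenerate even lattices which present the same finite quadratic
form are stably isomorphic (Durfee \cite{Dur}, Wall \cite{Wal});
\item[(b)] a nondegenerate finite quadratic form is determined by its bilinear
form and its Gauss sum, which \cite{Mas} derives from the Kawauchi--Kojima
classification of linking pairings;
\item[(c)] the formula of van der Blij and Milgram, which expresses that Gauss
sum by a signature \cite[Appendix 4]{MH}.
\end{itemize}
Its topological part uses Kirby calculus with characteristic sublinks, Wall's
non-additivity theorem and a theorem of Murakami and Nakanishi \cite{MN}. Deloup
and Massuyeau later found a short proof of (b) \cite[Theorem 4.1]{DM1}, a
statement which goes back to Nikulin \cite{Nik}. Their classification of
$\mathrm{Spin}^c$-manifolds \cite{DM2} still rests on (a) and on Gauss sums.
Without spin structures, Moussard \cite{Mou} replaced the stable classification
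by a topological reduction to homology spheres.

The proof below assumes none of these results. Suppose that $M$ and $M'$ are
rational homology spheres, given by surgery links with even linking matrices $A$
and $B$. Let the integer matrix $F$ represent an isomorphism $f$ of their
linking forms, and put
\[
U=\begin{pmatrix} B & F\\ F^{t} & F^{t}B^{-1}F-A^{-1}\end{pmatrix}.
\]
This matrix is integral, and completing the square shows that it is unimodular
of signature $\sgn B-\sgn A$. It has an explicit characteristic vector, which
leads to the equivalence of (2) and (3). If $f$ preserves the quadratic forms,
then $U$ is even, and bordering it with an identity block gives a common
stabilization of $A$ and $B$. This leads from (2) to (1).

Besides the description of the move as a reglueing, and elementary facts on
surgery and spin structures, we quote two textbook theorems. They are the
existence of even surgery presentations and the diagonalization of odd
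indefinite unimodular forms. The proof in \cite{Mas} also needs the first, and
the even analogue of the second.

Several ideas are borrowed. The reduction to linking matrices is Matveev's. The
matrix $U$ is a Gram matrix of the lattice obtained by glueing $B$ to $-A$ along
$f$; such glueings are classical (\cite{Wal}, \cite{Nik}), and Crowley
\cite{Cro} uses them to study quadratic linking functions. Geometrically, $U$
corresponds to the link with which Moussard kills the homology
\cite[\S4]{Mou}. The involution in Corollary \ref{cor:forms} comes from the proof
of (b) in \cite{DM1}. The intermediate statements below are thus essentially
known. Our contribution is to obtain all of the algebra from one explicit matrix,
and to follow spin structures by looking only at meridians.

In \S\ref{sec:links} we review Borromean surgery and its effect on links. In
\S\ref{sec:spin} we attach a class of spin manifolds to each even matrix. The
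matrix $U$ is studied in \S\ref{sec:algebra}, and the form $\phi_{M,\sigma}$ in
\S\ref{sec:phi}. Theorem \ref{th:main} is proved in \S\ref{sec:proof}, and some
consequences are drawn in \S\ref{sec:applications}.

\section{Borromean surgeries and linking matrices}
\label{sec:links}

Our $3$-manifolds are smooth, compact, connected and oriented, and
diffeomorphisms preserve orientations. Links are ordered and oriented. Suppose
that $K,K'$ are disjoint knots of finite order in the homology of a closed
manifold $M$, and that $m'$ is the meridian of $K'$. Their rational linking
number is defined by
\[
[K]=\lk_M(K,K')\cdot[m']\quad\text{in } H_1(M\setminus K';\Q).
\]
Modulo $1$, it equals $\lambda_M([K],[K'])$.

\subsection{Review of $Y$-surgeries}

We use Borromean surgery in its usual equivalent form, the $Y$-surgery
\cite{GGP}.

\begin{definition}
A \emph{$Y$-graph} $G$ in $M$ consists of three framed knots
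$\ell_1,\ell_2,\ell_3$, each joined by a band to a central disc. Place
$0$-framed Borromean rings $c_1,c_2,c_3$ at the disc, and pull $c_i$ along the
$i$-th band so that it clasps $\ell_i$. Surgery on these six components is the
\emph{$Y$-surgery} along $G$. Its result is written $M_G$.
\end{definition}

A regular neighbourhood $V$ of $G$ is a genus $3$ handlebody. The surgery amounts
to removing $V$ and reglueing it by a diffeomorphism $h$ of $\partial V$ which
acts trivially on $H_1(\partial V)$ \cite[\S6]{Mat}.

\begin{lemma}
\label{lem:homology}
There is an isomorphism $H_1(M)\to H_1(M_G)$ sending the class of each knot
outside $V$ to the class of the same knot. For $M$ closed, linking numbers of
knots outside $V$ are the same in $M$ and in $M_G$.
\end{lemma}

\begin{proof}
One recovers $M$ from $X=M\setminus\operatorname{int}V$ by attaching three
$2$-handles and a $3$-handle. So $H_1(M)$ is the quotient of $H_1(X)$ by the
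three attaching curves. For $M_G$, these curves are replaced by their images
under $h$, which are homologous to them. For the linking number of $K$ and $K'$,
apply the first assertion to the exterior of $K'$.
\end{proof}

The following move is standard (see \cite{Hab}, \cite{GGP} and
\cite[\S4.2]{AL}). We recall the reason for it.

\begin{lemma}
\label{lem:genus}
Let $L$ be a link in $M$. Let $S_1\subset M$ be an oriented genus one surface
whose boundary is a circle made of two arcs $\alpha,\alpha'$, with
$S_1\cap L=\alpha$. Then there is a $Y$-graph $G$, disjoint from $L$, such that
$(M_G,L)\cong(M,(L\setminus\alpha)\cup\alpha')$.
\end{lemma}

\begin{proof}
Consider a $Y$-graph in which $\ell_1$ is a $0$-framed meridian of $L$. The ring
$c_1$ bounds a genus one surface whose two bands pass once through $c_2$ and
$c_3$ respectively. Slide these bands over $\ell_2$ and $\ell_3$. For $j=2,3$,
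the ring $c_j$ is now a $0$-framed meridian of $\ell_j$, and the pair
$(\ell_j,c_j)$ cancels. Next slide $L$ over $c_1$, so that $\ell_1$ becomes a
$0$-framed meridian of $c_1$, and cancel this last pair. The effect is to push an
arc of $L$ across a genus one surface, and everything takes place in a regular
neighbourhood of that surface. An embedding of this neighbourhood which takes the
surface to $S_1$ provides the required $G$.
\end{proof}

\subsection{Links with the same linking matrix}

The next statement is due to Matveev \cite{Mat} and to Murakami and Nakanishi
\cite{MN}. For related uses of Lemma \ref{lem:genus}, see \cite[\S4.2]{AL}.

\begin{proposition}
\label{prop:links}
Let $L$ and $L'$ be framed links in $\Sph$ with the same linking matrix. Then a
sequence of $Y$-surgeries in the complement of the link turns $(\Sph,L)$ into
$(\Sph,L')$, up to diffeomorphism.
\end{proposition}

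\begin{proof}
Framing numbers are preserved by Lemma \ref{lem:homology}, so we may ignore them.
Isotope $L'$, letting it cross $L$, until it is disjoint from $L$ and
$\lk(L_i,L'_j)=\lk(L_i,L_j)$ for all $i\neq j$. The links
$(L'_1,\dots,L'_k,L_{k+1},\dots,L_n)$ then all have the same linking numbers. It
is therefore enough to replace a single component $K$ by a disjoint knot $K'$
which links each of the other components as $K$ does.

Take a connected Seifert surface $S$ for $K\cup-K'$. Each of the other components
meets $S$ algebraically zero times, so we can make $S$ disjoint from them by
adding tubes. If $S$ has positive genus, an arc with both ends on $K$ cuts off a
genus one piece. Lemma \ref{lem:genus} pushes $K$ across this piece and lowers
the genus. Once $S$ is an annulus, it gives an isotopy from $K$ to $K'$.
\end{proof}

For a framed link $L\subset\Sph$, let $W_L$ be the $4$-ball with $2$-handles
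attached along $L$, and let $\Sph_L=\partial W_L$. We write $A\simeq B$ when two
symmetric integer matrices are congruent over $\Z$. Any congruence of the linking
matrix is realized by sliding, reordering and reorienting components, and these
operations do not change $W_L$. A symmetric integer matrix is \emph{even} if its
diagonal entries are even, and \emph{odd} otherwise. Here is the first quoted
theorem (\cite[Chapter V]{Ser}, \cite[Chapter II]{MH}).
\begin{itemize}
\item[(D)] \emph{An odd indefinite unimodular symmetric matrix is congruent to a
diagonal matrix with entries $\pm1$.}
\end{itemize}

\begin{corollary}
\label{cor:sphere}
If the linking matrix of $J\subset\Sph$ is unimodular, a sequence of
$Y$-surgeries turns $\Sph_J$ into $\Sph$.
\end{corollary}

\begin{proof}
Add two split unknots with framings $1$ and $-1$, which does not change $\Sph_J$.
By (D), we may then assume the linking matrix to be diagonal with entries $\pm1$.
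Proposition \ref{prop:links} turns the link into a trivial link with framings
$\pm1$, and this presents $\Sph$.
\end{proof}

\section{Spin Borromean surgeries and even matrices}
\label{sec:spin}

\subsection{Review of $Y^s$-surgeries}

Let $G$ be a $Y$-graph in a spin manifold $(M,\sigma)$. Since $h$ acts trivially
on homology, it fixes every spin structure of $\partial V$. So the restriction of
$\sigma$ to $X=M\setminus\operatorname{int}V$ extends to a spin structure
$\sigma_G$ on $M_G$. The extension is unique because $H_1(X)\to H_1(M_G)$ is
onto.

\begin{definition}[\cite{Mas}]
The passage from $(M,\sigma)$ to $(M_G,\sigma_G)$ is a \emph{spin Borromean
surgery}, or \emph{$Y^s$-surgery}. These moves and spin diffeomorphisms generate
the \emph{$Y^s$-equivalence}, which is the relation in Theorem \ref{th:main}(1).
\end{definition}

Call a framed knot $K$ in $(M,\sigma)$ \emph{even} if $\sigma$ extends over a
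$2$-handle attached to $M\times[0,1]$ along $K$ (see \cite[\S5.7]{GS}). This
depends only on $\sigma$ near $K$. In $\Sph$, it means that the framing number is
even. Changing $\sigma$ by $u\in H^1(M;\Z_2)$ changes the parity of $K$ by
$u([K])$. Hence a spin structure is determined by the parities of any framed
knots which generate $H_1(M)$.

\subsection{The $Y^s$-equivalence class of an even matrix}

If the linking matrix of $L\subset\Sph$ is even, then $W_L$ has a unique spin
structure. Its restriction $\sigma_L$ to $\Sph_L$ agrees with the spin structure
of $\Sph$ on the exterior of $L$. Since meridians generate $H_1(\Sph_L)$, we have:
\begin{itemize}
\item[$(*)$] \emph{$\sigma_L$ is the only spin structure of $\Sph_L$ for which
all the $0$-framed meridians of $L$ are even.}
\end{itemize}
Here is the second quoted theorem (Kaplan \cite{Kap}; see also
\cite[\S5.7]{GS}).
\begin{itemize}
\item[(K)] \emph{Every connected closed spin $3$-manifold is spin diffeomorphic
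to $(\Sph_L,\sigma_L)$ for some $L$ with even linking matrix.}
\end{itemize}

\begin{proposition}
\label{prop:class}
Let $A$ be an even matrix, and let $L$ be any framed link with linking matrix
$A$. The $Y^s$-equivalence class $[A]$ of $(\Sph_L,\sigma_L)$ depends only on the
congruence class of $A$. Moreover, $[A\oplus U]=[A]$ for every even unimodular
matrix $U$.
\end{proposition}

\begin{proof}
Congruences are realized without changing $W_L$, hence without changing its spin
boundary. So let $L'$ have the same linking matrix as $L$. The surgeries of
Proposition \ref{prop:links} turn $\Sph_L$ into $\Sph_{L'}$. They leave the small
$0$-framed meridians untouched, so these stay even. By $(*)$, the resulting spin
structure is $\sigma_{L'}$.

Now let $J$ have linking matrix $U$. The split union of $L$ and $J$ presents
$\Sph_L\,\sharp\,\Sph_J$. By Corollary \ref{cor:sphere}, $Y$-surgeries inside the
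second summand turn this manifold into $\Sph_L$. Again the meridians of $L$ stay
even, so the resulting spin structure is $\sigma_L$.
\end{proof}

\section{Quadratic forms of even matrices}
\label{sec:algebra}

\subsection{Notations and two elementary facts}

For a nonsingular even $n\times n$ matrix $A$, the group $T_A=\Z^n/A\Z^n$ has
order $|\det A|$. It carries the $\Q/\Z$-valued forms
\[
\lambda_A(x,y)=-x^{t}A^{-1}y,\qquad \phi_A(x)=-\tfrac12\,x^{t}A^{-1}x .
\]
The form $\lambda_A$ is nondegenerate, and
$\phi_A(x+y)=\phi_A(x)+\phi_A(y)+\lambda_A(x,y)$.

\emph{Completing the square} in a symmetric matrix, with respect to an invertible
block $X$, means writing
\begin{equation}
\label{eq:square}
\begin{pmatrix} X&Y\\ Y^{t}&Z\end{pmatrix}
=Q^{t}\begin{pmatrix} X&0\\ 0&Z-Y^{t}X^{-1}Y\end{pmatrix}Q,
\qquad Q=\begin{pmatrix} I&X^{-1}Y\\ 0&I\end{pmatrix}.
\end{equation}
If the matrix is integral and $X$ is unimodular, this is a congruence over $\Z$.

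An integer vector $w$ is \emph{characteristic} for a unimodular symmetric matrix
$U$ if $z^{t}Uw\equiv z^{t}Uz\pmod 2$ for all integer vectors $z$. In that case
\begin{equation}
\label{eq:char}
w^{t}Uw\equiv\sgn U\pmod 8 .
\end{equation}
This well-known congruence follows from (D). Indeed, $(w,1,1)$ is characteristic
for $U\oplus(1)\oplus(-1)$, so its coordinates in a diagonalizing basis are odd,
and odd squares are $1$ modulo $8$.

\subsection{The unimodular matrix of an isometry}

Let $A$ and $B$ be nonsingular even matrices, of sizes $n$ and $m$. Let
$f:T_A\to T_B$ be an isomorphism carrying $\lambda_A$ to $\lambda_B$. The
function $\phi_B\circ f-\phi_A$ is additive and is unchanged by $x\mapsto-x$.
Hence there is a unique $a\in T_A$ such that
\begin{equation}
\label{eq:a}
\phi_B(fx)=\phi_A(x)+\lambda_A(a,x)\quad\text{for all }x\in T_A,
\end{equation}
and it satisfies $2a=0$.

\begin{proposition}
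\label{prop:key}
With these notations:
\begin{itemize}
\item[(i)] $\sgn B-\sgn A\equiv 8\,\phi_A(a)\pmod 8$;
\item[(ii)] if $a=0$, then $A\oplus U\simeq B\oplus P$ for some even unimodular
matrices $U$ and $P$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be an integer $m\times n$ matrix whose columns represent the images under
$f$ of the standard generators. Put
\[
C=F^{t}B^{-1}F-A^{-1},\qquad U=\begin{pmatrix} B&F\\ F^{t}&C\end{pmatrix}.
\]
Since $f$ preserves the bilinear forms, $C$ is integral. By (\ref{eq:a}),
\begin{equation}
\label{eq:parity}
x^{t}Cx\equiv-2\lambda_A(a,x)\pmod 2\quad\text{for all }x\in\Z^n .
\end{equation}
Completing the square with respect to $B$ gives
\[
U=Q^{t}\begin{pmatrix} B&0\\ 0&-A^{-1}\end{pmatrix}Q,
\qquad Q=\begin{pmatrix} I&B^{-1}F\\ 0&I\end{pmatrix}.
\]
As $|\det A|=|\det B|$, the matrix $U$ is unimodular. The same formula shows that
$\sgn U=\sgn B-\sgn A$, and that the lower right block of $U^{-1}$ is $-A$.

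(i) Lift $a$ to $\Z^n$. The vector $w=(-2B^{-1}Fa,\,2a)$ is integral, because
$2Fa$ represents $f(2a)=0$. It satisfies $Qw=(0,2a)$. For
$z=(y,x)\in\Z^m\oplus\Z^n$, formula (\ref{eq:parity}) and the evenness of $B$
give
\[
z^{t}Uw=-2x^{t}A^{-1}a\equiv-x^{t}Cx\equiv z^{t}Uz\pmod 2 .
\]
So $w$ is characteristic. By (\ref{eq:char}),
\[
\sgn U\equiv w^{t}Uw=-4a^{t}A^{-1}a\equiv8\,\phi_A(a)\pmod 8 .
\]

(ii) Consider the matrices
\[
N=\begin{pmatrix} B&F&0\\ F^{t}&C&I\\ 0&I&0\end{pmatrix},\qquad
P=\begin{pmatrix} C&I\\ I&0\end{pmatrix},\qquad
P^{-1}=\begin{pmatrix} 0&I\\ I&-C\end{pmatrix}.
\]
The upper left block $U$ and the lower right block $P$ of $N$ are both
unimodular. Completing the square with respect to $U$ gives $N\simeq U\oplus A$,
since the lower right block of $U^{-1}$ is $-A$. Completing it with respect to
$P$ gives $N\simeq B\oplus P$, since the upper left block of $P^{-1}$ is zero. If
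$a=0$, then $C$ is even by (\ref{eq:parity}), and so are $U$ and $P$.
\end{proof}

\begin{corollary}
\label{cor:forms}
The forms $\phi_A$ and $\phi_B$ are isomorphic if and only if $\lambda_A$ and
$\lambda_B$ are isomorphic and $\sgn A\equiv\sgn B\pmod 8$.
\end{corollary}

\begin{proof}
An isomorphism of the quadratic forms preserves the bilinear forms and has $a=0$.
The signatures then agree modulo $8$ by Proposition \ref{prop:key}(i).

Conversely, let $f$ preserve the bilinear forms, and let the signatures agree
modulo $8$. Proposition \ref{prop:key}(i) gives $\phi_A(a)=0$, so
$\lambda_A(a,a)=2\phi_A(a)=0$. Define $\tau:T_A\to T_A$ by
\[
\tau(x)=\begin{cases} x&\text{if }\lambda_A(a,x)=0,\\
x+a&\text{if }\lambda_A(a,x)=\frac12.\end{cases}
\]
This map is additive because $2a=0$, and $\tau^2=\mathrm{id}$ because
$\lambda_A(a,a)=0$. In both cases,
$\phi_A(\tau x)=\phi_A(x)+\lambda_A(a,x)=\phi_B(fx)$. Thus $f\circ\tau$ carries
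$\phi_A$ to $\phi_B$.
\end{proof}

\section{The quadratic form of a spin $3$-manifold}
\label{sec:phi}

We start from the $3$-dimensional description of $\phi_{M,\sigma}$ (\cite{LL},
\cite{MS}, \cite[\S4.2]{Mas}).

\begin{definition}
\label{def:phi}
Let $(M,\sigma)$ be a closed spin $3$-manifold. Represent $x\in TH_1(M)$ by an
even framed knot $K$ with parallel $K'$, and set
$\phi_{M,\sigma}(x)=\frac12\lk_M(K,K')\in\Q/\Z$.
\end{definition}

By (K), we may write $(M,\sigma)=(\Sph_L,\sigma_L)$. The kernel of an integer
matrix is a direct summand. So, after a congruence, the linking matrix of $L$ is
$A\oplus0_\beta$, where $A$ is even and nonsingular and $0_\beta$ is the zero
matrix of size $\beta$. The meridians of $L$ and the spin manifold $W_L$ give
\begin{equation}
\label{eq:invariants}
H_1(M)=T_A\oplus\Z^\beta,\qquad R_M(\sigma)\equiv\sgn A\pmod{16}.
\end{equation}
The next lemma shows that Definition \ref{def:phi} does not depend on $K$, and
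that it agrees with the definition by surgery presentations adopted in
\cite{Mas}.

\begin{lemma}
\label{lem:phi}
On $TH_1(M)=T_A$, we have $\lambda_M=\lambda_A$ and $\phi_{M,\sigma}=\phi_A$.
\end{lemma}

\begin{proof}
Let $K,K'$ be disjoint knots of finite order in $H_1(M)$, isotoped into the
exterior of $L$. Their vectors of linking numbers with $L$ have the form $(x,0)$
and $(y,0)$, with $x,y\in\Z^n$. Let $m_1,\dots,m_n$ be the meridians of the first
$n$ components of $L$, and let $m'$ be that of $K'$. In $H_1(M\setminus K';\Q)$
we have
\[
[K]=\sum_i x_im_i+\lk_{\Sph}(K,K')\,m',\qquad
\sum_jA_{ij}m_j+y_im'=0\quad(1\le i\le n),
\]
the latter because the parallel of $L_i$ bounds a disc after surgery. Eliminating
the $m_i$ gives
\[
\lk_M(K,K')=\lk_{\Sph}(K,K')-x^{t}A^{-1}y .
\]
Hence $\lambda_M=\lambda_A$. If $K$ is even and $K'$ is its parallel, then $y=x$
and $\lk_{\Sph}(K,K')$ is even. Hence $\phi_{M,\sigma}=\phi_A$.
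\end{proof}

\section{Proof of Massuyeau's theorem}
\label{sec:proof}

Present $(M,\sigma)$ and $(M',\sigma')$ as in \S\ref{sec:phi}, with linking
matrices $A\oplus0_\beta$ and $B\oplus0_{\beta'}$. By (\ref{eq:invariants}) and
Lemma \ref{lem:phi}, condition (2) of Theorem \ref{th:main} says that
$\beta=\beta'$ and $\phi_A\cong\phi_B$. Likewise, condition (3) says that
$\beta=\beta'$, $\lambda_A\cong\lambda_B$ and $\sgn A\equiv\sgn B\pmod 8$.

\medskip
\noindent$(2)\Leftrightarrow(3)$. This is Corollary \ref{cor:forms}.

\medskip
\noindent$(1)\Rightarrow(2)$. Consider one $Y^s$-surgery, performed in a
handlebody $V$. Every class in $TH_1(M)$ is represented by an even framed knot
outside $V$. After the surgery this knot is still even, and by Lemma
\ref{lem:homology} it has the same linking number with its parallel. So the
isomorphism of Lemma \ref{lem:homology} preserves the quadratic forms.

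\medskip
\noindent$(2)\Rightarrow(1)$. Proposition \ref{prop:key}(ii) provides even
unimodular matrices $U$ and $P$ with $A\oplus U\simeq B\oplus P$. By Proposition
\ref{prop:class},
\[
[A\oplus0_\beta]=[A\oplus0_\beta\oplus U]=[B\oplus0_\beta\oplus P]
=[B\oplus0_\beta].
\]
Thus $(M,\sigma)$ and $(M',\sigma')$ are $Y^s$-equivalent. \qed

\section{Applications}
\label{sec:applications}

The argument also proves Matveev's theorem, which we have not used. Forget spin
structures and allow arbitrary surgery presentations. If $f$ preserves the
linking forms, then $C$ is still integral, so $U$ and $P$ are unimodular and
$A\oplus U\simeq B\oplus P$. Proposition \ref{prop:links} and Corollary
\ref{cor:sphere} then conclude as before.

Proposition \ref{prop:key}(i) also compares the spin structures of a single
manifold. In this way we recover the application given in \cite{Mas}.

\begin{corollary}
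Let $M$ be a closed $3$-manifold such that neither $\Z_2$ nor $\Z_4$ is a direct
summand of $H_1(M)$. Then $(M,\sigma)$ and $(M,\sigma')$ are $Y^s$-equivalent for
any two spin structures $\sigma,\sigma'$.
\end{corollary}

\begin{proof}
Take for $f$ the identity of $TH_1(M)$, and define $a$ by (\ref{eq:a}). Since
$2a=0$, the hypothesis gives $a=4b$ for some $b$ with $8b=0$. Then
$\phi_A(a)=16\,\phi_A(b)=\lambda_A(8b,b)=0$. By Proposition \ref{prop:key}(i),
the Rochlin invariants agree modulo $8$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{example}
The two spin structures of $\mathbf{RP}^3$ are presented by $A=(2)$ and $B=(-2)$.
With $F=(1)$ we get
$U=\left(\begin{smallmatrix}-2&1\\1&-1\end{smallmatrix}\right)$, which is odd and
has signature $-2$. Here $a=1$ and $\phi_A(a)=-\frac14$, in agreement with
Proposition \ref{prop:key}(i). These two spin manifolds are not
$Y^s$-equivalent.
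\end{example}

\end{document}
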